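\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}

\def\R{\mathbb R}\def\C{\mathbb C}\def\O{\mathcal O}\def\M{\mathcal M}
\def\J{\mathcal J}\def\HH{\mathcal H}\def\K{\mathcal K}\def\Y{\mathcal Y}
\def\u{\mathbf u}\def\v{\mathbf v}\def\w{\mathbf w}\def\z{\mathbf z}
\def\q{\mathbf q}\def\r{\mathbf r}\def\f{\mathbf f}\def\g{\mathbf g}
\def\e{\mathbf e}\def\m{\mathbf m}\def\s{\mathbf s}\def\n{\mathbf n}
\def\kk{\mathbf k}\def\bb{\mathbf b}\def\cc{\mathbf c}\def\dd{\mathbf d}
\def\x{\mathbf x}\def\y{\mathbf y}\def\F{\mathbf F}\def\E{\mathbf E}
\def\D{\mathbf D}\def\A{\mathbf A}\def\RR{\mathbf R}\def\1{\mathbf 1}
\def\eps{\varepsilon}\def\wh{\widehat}
\def\rot{\operatorname{curl}}\def\div{\operatorname{div}}
\def\dist{\operatorname{dist}}\def\Dom{\operatorname{Dom}}
\def\le{\leqslant}\def\ge{\geqslant}

\newtheorem{theorem}{Theorem}[section]
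\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp estimates for the periodic Maxwell system]
{Sharp operator error estimates for the periodic Maxwell system
in a bounded Lipschitz domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\O\subset\R^3$ be a bounded Lipschitz domain with perfectly conducting
boundary, filled with a medium whose permittivity and permeability are bounded
measurable $\eps$-periodic matrices. We show that the standard two-scale
approximations of the stationary Maxwell fields have error $O(\eps)$ in $L_2$
with the weight $\dist(\x,\partial\O)+\eps$, uniformly in divergence free
$L_2$-data. This gives order $\eps$ in the interior and order $\sqrt\eps$ up to
the boundary; the latter was obtained by Suslina for $C^{1,1}$-domains. Adding
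the gradients of solutions of two scalar problems to the effective fields, we get
order $\eps$ in $L_2(\O)$ without a weight. If $\O$ is convex or of class
$C^{1,1}$, the same order is reached by multiplying the effective fields by
matrices independent of the data. All these orders are sharp. For every
$C^{1,1}$-domain we find exactly the coefficients for which the standard
approximation loses the factor $\sqrt\eps$.
\end{abstract}

\maketitle

\section*{Introduction}

The subject of this paper is the rate of convergence in periodic homogenization
of the Maxwell equations. For the qualitative theory, see \cite{ZhKO}.

\subsection{Operator error estimates}
For a periodic function $f$, write $f^\eps(\x)=f(\x/\eps)$. Birman and Suslina
\cite{BSu1,BSu2} proved that the resolvent of an elliptic operator such as
$-\div a^\eps\nabla$ in $L_2(\R^d)$ converges in norm at the rate $\eps$. In a
bounded domain a boundary layer appears, and the usual first order approximation
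has $H^1$-error $O(\sqrt\eps)$; see \cite{ZhPas} and, for Lipschitz domains,
\cite{Sh}. Kenig, Lin, and Shen \cite{KLS1} estimated the gradient of this error
in $L_2$ with the weight $\delta(\x)=\dist(\x,\partial\O)$, for Lipschitz domains
and H\"older continuous symmetric coefficients. They obtained $O(\eps)$ if the
effective solution is in $H^2$. Without this assumption their estimates, as well
as their $L_2$-estimates for the solutions, contain powers of $|\ln\eps|$.
Measurable coefficients were treated by Xu \cite{Xu}.

\subsection{Known results for the Maxwell system}
Let $\M_\eps$ be the Maxwell operator with permittivity $\eta^\eps$ and
permeability $\mu^\eps$, and let $\M^0$ be the effective operator. The
displacements $(\w_\eps,\z_\eps)=(\M_\eps-iI)^{-1}\F$ and the intensities
$\u_\eps=(\eta^\eps)^{-1}\w_\eps$, $\v_\eps=(\mu^\eps)^{-1}\z_\eps$ converge to
the effective fields $\w_0,\z_0,\u_0,\v_0$, in general only weakly. In $\R^3$,
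approximations with $L_2$-error $O(\eps)$ were found by Suslina \cite{Su1}. The
work closest to ours is her paper \cite{Su3}. Its main theorem concerns a bounded
domain of class $C^{1,1}$ and states that
\begin{equation}\label{old}
\|\u_\eps-(\1+Y_\eta^\eps)(\u_0+\wh\u_\eps)\|_{L_2(\O)}
\le C\eps^{1/2}\|\F\|_{L_2(\O)},
\end{equation}
with similar estimates for the other three fields. Here $Y_\eta$ is the matrix of
gradients of the cell solutions, and $\wh\u_\eps$ is found from an additional
``correction'' Maxwell system. If $\mu$ is constant and the first component of
$\F$ vanishes, the two magnetic fields converge at the rate $\eps$ \cite{Su2}.
For a second order $\rot$-$\rot$ equation in nonsmooth domains, Chu and Hoang
\cite{CH} gave rates that deteriorate with the regularity of the effective
solution. We know of no improvement of \eqref{old} for general $\eta$, $\mu$,
and $\F$.

\subsection{Main results}
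We keep the assumptions of \cite{Su3} on the coefficients and on the data.

(a) In \emph{every bounded Lipschitz domain} we prove (Theorem \ref{th1}) that
\begin{equation}\label{new}
\|(\delta+\eps)^{1/2}\bigl(\u_\eps-(\1+\chi_\eps Y_\eta^\eps)\u_0\bigr)\|_{L_2(\O)}
\le C\eps\|\F\|_{L_2(\O)},
\end{equation}
and likewise for the other fields. The factor $\chi_\eps$ cuts off a boundary
strip of width $\eps$; it can be omitted if $\O$ is convex or of class $C^{1,1}$.
There is no logarithmic loss and no correction system. Estimate \eqref{new}
implies \eqref{old}, and it gives order $\eps$ on interior subdomains.

(b) In every bounded Lipschitz domain, $\u_\eps-\u_0$ and $\v_\eps-\v_0$ are
equal, up to $O(\eps)$ in $L_2(\O)$, to the gradients of solutions of a scalar
Dirichlet problem and a scalar Neumann problem (Theorem \ref{th2}).

(c) If $\O$ is convex or of class $C^{1,1}$, then (Theorem \ref{th3})
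\[
\|\u_\eps-(\1+\Y_{\eta,\eps})\u_0\|_{L_2(\O)}
+\|\v_\eps-(\1+\Y_{\mu,\eps})\v_0\|_{L_2(\O)}\le C\eps\|\F\|_{L_2(\O)}.
\]
The matrices $\Y_{\eta,\eps}$, $\Y_{\mu,\eps}$ are boundary-adapted versions of
$Y_\eta^\eps$, $Y_\mu^\eps$ and do not depend on $\F$. This estimate can fail in
a domain with a reentrant edge.

(d) The orders in (a)--(c) cannot be improved. In every $C^{1,1}$-domain, the
order $\sqrt\eps$ in \eqref{old} is attained whenever $Y_\eta\ne0$, and there is
a similar criterion for the magnetic fields (Theorem \ref{th4}). So a change of
the approximation, as in (b) and (c), is necessary.

\subsection{Method}
We do not pass to second order systems. An exact identity
$\M_\eps\K_\eps=\M^0$ reduces the question to electrostatics and magnetostatics.
(Scalar equations were used for uniform $L_p$-bounds for Maxwell type systems by
Shen and Song \cite{ShSo}.) The static problem is treated by duality. For the
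dual problem we need a bound in boundary strips. We deduce it from an
$O(\sqrt\eps)$ energy estimate, following an idea of Shen \cite{Sh}, after
regularizing the data by means of the potential $\Lambda(\delta+\eps)^{-2}$.
As in \cite{BS,Co}, an effective field is the sum of an $H^1$-field and a
harmonic gradient. We expand the harmonic part to second order, and this is what
removes the logarithm.

The matrices in (c) are formed from the Dirichlet and Neumann correctors of
\cite{AL,KLS3}. In the Dirichlet case we follow \cite{KLS2}. The uniform bound
for the Neumann corrector in \cite{KLS3} contains a logarithm. We prove a sharp
$BMO$-bound instead, and combine it with the div-curl lemma of \cite{CLMS}.

\subsection{Plan of the paper}
Section 1 collects auxiliary facts, and Section 2 states the results. In
Section 3, Theorems \ref{th1} and \ref{th2} are deduced from a theorem on the
static problem, which is proved in Sections 4 and 5. Theorem \ref{th3} is proved
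in Section 6. Section 7 deals with sharpness.

\subsection{Notation}
By $(\cdot,\cdot)$ and $\|\cdot\|$ we mean the inner product and the norm in
$L_2(\O)$, for scalar or vector functions; $\|\cdot\|_U$ is the norm in $L_2(U)$.
Repeated indices are summed from $1$ to $3$, and $\e_1,\e_2,\e_3$ is the standard
basis. By $Q(\x,r)$ we denote an open ball, and $\lambda Q$ is its concentric
dilate. Always $0<\eps\le1$. The constants $C$ depend only on the domain, the
lattice, and the $L_\infty$-norms of $\eta^{\pm1}$ and $\mu^{\pm1}$.

\section{Preliminaries}

\subsection{Functional classes}
Let $\O\subset\R^3$ be a bounded domain which is locally the epigraph of a
Lipschitz function. Its topology is arbitrary. Let $J(\O)$ and $J_0(\O)$ be the
orthogonal complements of $\nabla H^1_0(\O)$ and $\nabla H^1(\O)$ in
$L_2(\O;\C^3)$. Let $H(\rot)$ be the space of $L_2$-fields in $\O$ whose curl is
in $L_2$, and let $H_0(\rot)$ be the closure of $C_0^\infty(\O;\C^3)$ in it.
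Membership in $H_0(\rot)$ expresses the vanishing of the tangential trace. We
have $\nabla H_0^1(\O)\subset H_0(\rot)$ and $\rot H_0(\rot)\subset J_0(\O)$.
Fields in $J_0(\O)$ remain divergence free after extension by zero.

\subsection{The neighborhood of the boundary}
Put $\delta(\x)=\dist(\x,\partial\O)$ and
\[
\rho=\delta+\eps,\qquad B_t=\{\x\in\O:\delta<t\},\qquad
\O_t=\{\x\in\O:\delta>t\},\qquad [g]=\sup_{t\ge\eps}t^{-1/2}\|g\|_{B_t}.
\]
Clearly,
\begin{equation}\label{br}
\|g\|\le C[g],\qquad [g]\le\eps^{-1/2}\|g\|,\qquad [g]\le\sqrt2\,\|\rho^{-1/2}g\|.
\end{equation}
For $t>0$ fix $\chi_t\in C_0^\infty(\O)$ such that $0\le\chi_t\le1$, $\chi_t=0$
in $B_t$, $\chi_t=1$ in $\O\setminus B_{2t}$, and $|\nabla^j\chi_t|\le Ct^{-j}$
for $j=1,2$. We use the standard trace inequality
\begin{equation}\label{tr}
\|u\|^2_{\partial\O}+t^{-1}\|u\|^2_{B_t}\le C\|u\|\,\|u\|_{H^1(\O)},\qquad t>0.
\end{equation}
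In a boundary chart, $\delta$ increases along all directions of a fixed vertical
cone. Hence, for some $t_0>0$, the domains $\O_t$, $t\le t_0$, are Lipschitz with
the same charts and uniformly bounded constants. The vertical distance from
$\partial\O_t$ to $\partial\O$ is at most $Ct$.

\subsection{Cell problems}
Let $\Gamma\subset\R^3$ be a lattice, with the cell $\Omega$ centered at the
origin. The mean value over $\Omega$ is denoted by $\langle\cdot\rangle$. Let
$a(\x)$ be a real symmetric positive $\Gamma$-periodic $(3\times3)$-matrix with
$a,a^{-1}\in L_\infty$. The next lemma is known; cf. \cite{KLS2,ZhPas}.

\begin{lemma}\label{cell}
Let $\bb$ be a real periodic field with $|\bb|\le1$. There exist periodic
$\Phi,\Xi\in H^1_{\rm loc}$ with zero means and a vector $\cc$ such that
\begin{gather}
a\nabla\Phi+\bb=\cc+\rot\Xi,\qquad
\|\Phi\|_{L_\infty}+\|\Xi\|_{L_\infty}+|\cc|\le C,\notag\\
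\|(\nabla\Phi)^\eps u\|\le C(\|u\|+\eps\|\nabla u\|),\qquad u\in H^1(\O).\label{mult}
\end{gather}
\end{lemma}

\begin{proof}
Let $\Phi$ solve $\div(a\nabla\Phi+\bb)=0$, and let
$\cc=\langle a\nabla\Phi+\bb\rangle$. On the torus, put
$\Xi=\rot(-\Delta)^{-1}(a\nabla\Phi+\bb-\cc)$. By the De Giorgi--Nash theorem
\cite[Chapter 8]{GT}, $\|\Phi\|_{C^\alpha}\le C$ for some $\alpha\in(0,1)$. The
Caccioppoli inequality then gives $\int_{Q(\x,r)}|\nabla\Phi|\le Cr^{2+\alpha}$
for $r\le1$. The kernel of $\rot(-\Delta)^{-1}$ is $O(|\x-\y|^{-2})$, so
summation over dyadic shells bounds $\Xi$. Testing the equation with $\Phi|u|^2$,
$u\in C_0^\infty(\R^3)$, we get $\|u\nabla\Phi\|_{\R^3}\le C\|u\|_{H^1(\R^3)}$.
To obtain \eqref{mult}, rescale and use an extension operator bounded both in
$L_2$ and in $H^1$.
\end{proof}

Applying the lemma first to $a\e_j$ and then to the bounded fields
$\bb_{jl}=\Phi_j\,a\e_l-\e_l\times\Xi_j$, we write
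\begin{equation}\label{cells}
a(\nabla\Phi_j+\e_j)=a^0\e_j+\rot\Xi_j,\qquad
a\nabla\Phi_{jl}+\bb_{jl}=\cc_{jl}+\rot\Xi_{jl}.
\end{equation}
The first relation defines the effective matrix $a^0$. It is symmetric, and
$\langle a^{-1}\rangle^{-1}\le a^0\le\langle a\rangle$. Let $Y=Y_a$ be the matrix
with columns $\nabla\Phi_j$, and let $G=G_a=a(\1+Y)(a^0)^{-1}-\1$. Both matrices
have zero mean. The columns of $Y$ are curl free, and those of $G$ are divergence
free.

The next lemma expresses the classical fact that the third order effective term
of a real symmetric scalar operator vanishes; cf. \cite{BSu2}.

\begin{lemma}\label{skew}
There exist $\gamma_1,\gamma_2,\gamma_3\in\R^3$ such that
$\cc_{jl}=\e_j\times\gamma_l$.
\end{lemma}

\begin{proof}
Put $\mathbf a_i=a(\e_i+\nabla\Phi_i)$. The left-hand sides in \eqref{cells} are
divergence free, $a$ is symmetric, and
$\div(\e_l\times\Xi_j)=-\e_l\cdot(\mathbf a_j-a^0\e_j)$. Therefore,
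\[
\cc_{jl}\cdot\e_i
=\langle(a\nabla\Phi_{jl}+\bb_{jl})\cdot(\e_i+\nabla\Phi_i)\rangle
=\langle\bb_{jl}\cdot(\e_i+\nabla\Phi_i)\rangle
=\langle\Phi_j\mathbf a_i-\Phi_i\mathbf a_j\rangle\cdot\e_l .
\]
For fixed $l$, this is skew-symmetric in $i,j$.
\end{proof}

\subsection{Equations with constant coefficients}
The Fourier transform gives
\begin{equation}\label{dc}
\|\nabla\m\|_{\R^3}\le C\bigl(\|\rot\m\|_{\R^3}+\|\div a^0\m\|_{\R^3}\bigr),
\qquad\m\in L_2(\R^3;\C^3).
\end{equation}
We call $h$ \emph{harmonic} if $\div a^0\nabla h=0$. We need the following
results of Dahlberg \cite{D}, Jerison and Kenig \cite{JK}, and Verchota \cite{V};
see also \cite[Section 2]{KLS1}.

\begin{proposition}\label{harm}
Let $U$ be a bounded Lipschitz domain with outer normal $\nu$, and let
$h\in H^1(U)$ be harmonic.

$1^\circ$. We have
$\int_U\dist(\x,\partial U)|\nabla h|^2\,d\x\le C\|h\|^2_{\partial U}$.

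$2^\circ$. The $L_2(\partial U)$-norm of the nontangential maximal function of
$\nabla h$ is at most $C\|h\|_{H^1(\partial U)}$, and also at most
$C\|\nu\cdot a^0\nabla h\|_{\partial U}$, whenever these norms are finite.

The constants depend only on the bounds for $a^0$, the Lipschitz character of
$U$, and its size.
\end{proposition}

For $U=\O$, it follows that each of the two quantities in $2^\circ$ also bounds
\[
N(h)=\sup_{t>0}t^{-1/2}\|\nabla h\|_{B_t}.
\]

\begin{lemma}\label{high}
If $h$ is harmonic in $\O$, then
\[
\|\delta^{1/2}\nabla^2h\|\le CN(h),\qquad
\|\nabla^{j+1}h\|_{\O_t}\le Ct^{1/2-j}N(h),\quad j=1,2,\ t>0.
\]
\end{lemma}

\begin{proof}
By the coarea formula, there are arbitrarily small $t$ with
$\|\nabla h\|_{\partial\O_t}\le N(h)$. Apply Proposition \ref{harm}$(1^\circ)$ to
$\partial_lh$ in these domains $\O_t$ and let $t\to0$. This gives the first
bound. By interior estimates,
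$\|\nabla^{j+1}h\|_{B_{2r}\setminus B_r}\le Cr^{-j}\|\nabla h\|_{B_{3r}}$.
Summation over $r=2^it$, $i\ge0$, gives the second.
\end{proof}

\section{Statement of the problem. Main results}

\subsection{Statement of the problem}
Let $\eta$ and $\mu$ satisfy the conditions imposed on $a$. Denote by
$\mathfrak H_\eps$ the space $J(\O)\oplus J_0(\O)$ with the inner product
$((\eta^\eps)^{-1}\w,\w')+((\mu^\eps)^{-1}\z,\z')$. The Maxwell operator
\[
\M_\eps(\w,\z)=\bigl(i\rot(\mu^\eps)^{-1}\z,\ -i\rot(\eta^\eps)^{-1}\w\bigr)
\]
is defined on the pairs with $(\eta^\eps)^{-1}\w\in H_0(\rot)$ and
$(\mu^\eps)^{-1}\z\in H(\rot)$. It is selfadjoint in $\mathfrak H_\eps$
\cite{BS}. Replacing $\eta^\eps,\mu^\eps$ by $\eta^0,\mu^0$, we obtain the space
$\mathfrak H_0$ and the effective operator $\M^0$. For
$\F=(\q,\r)\in J(\O)\oplus J_0(\O)$, the exact and the effective fields are
\[
(\w_\eps,\z_\eps)=(\eta^\eps\u_\eps,\mu^\eps\v_\eps)=(\M_\eps-iI)^{-1}\F,\qquad
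(\w_0,\z_0)=(\eta^0\u_0,\mu^0\v_0)=(\M^0-iI)^{-1}\F.
\]

\subsection{Two scalar problems}
We treat two cases in parallel:
\[
\begin{array}{lllll}
{\rm(D)}&a=\eta,&V=H^1_0(\O),&\J=J(\O),&\HH=H_0(\rot);\\
{\rm(N)}&a=\mu,&V=H^1(\O),&\J=J_0(\O),&\HH=H(\rot).
\end{array}
\]
In both, $\J=(\nabla V)^\perp$ and $\nabla V\subset\HH$. For
$\f\in L_2(\O;\C^3)$, let $K_\eps\f=K_{a,\eps}\f$ be the unique field such that
\begin{equation}\label{K}
K_\eps\f-\f\in\nabla V,\qquad a^\eps K_\eps\f-a^0\f\in\J.
\end{equation}
Thus $K_\eps\f=\f+\nabla p$, where $p$ solves the scalar equation
$\div\bigl(a^\eps\nabla p+(a^\eps-a^0)\f\bigr)=0$ with the Dirichlet or the
natural boundary condition. Define an operator in $J(\O)\oplus J_0(\O)$ by
\[
\K_\eps(\eta^0\u,\mu^0\v)=(\eta^\eps K_{\eta,\eps}\u,\ \mu^\eps K_{\mu,\eps}\v).
\]
Finally, write $K_\eps\e_j=\e_j+\nabla\phi_j$ with $\phi_j\in V$, and let
$\Y_\eps=\Y_{a,\eps}$ be the matrix with columns $\nabla\phi_j$. The functions
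$x_j+\phi_j$ are the Dirichlet and the Neumann correctors.

\subsection{Main results}

\begin{theorem}\label{th1}
Let $\O$ be a bounded Lipschitz domain, and let $\dd_\eps$ be any of the fields
\begin{gather*}
\u_\eps-(\1+\chi_\eps Y_\eta^\eps)\u_0,\qquad
\w_\eps-(\1+\chi_\eps G_\eta^\eps)\w_0,\\
\v_\eps-(\1+\chi_\eps Y_\mu^\eps)\v_0,\qquad
\z_\eps-(\1+\chi_\eps G_\mu^\eps)\z_0.
\end{gather*}
Then
\begin{equation}\label{main1}
\|(\delta+\eps)^{1/2}\dd_\eps\|\le C\eps\|\F\|.
\end{equation}
In particular, $\|\dd_\eps\|\le C\eps^{1/2}\|\F\|$ and
$\|\dd_\eps\|_{\O_t}\le C\eps t^{-1/2}\|\F\|$ for $t>0$. If $\O$ is convex or of
class $C^{1,1}$, the same holds with $\chi_\eps$ replaced by $1$.
\end{theorem}

\begin{theorem}\label{th2}
Let $\O$ be a bounded Lipschitz domain. For $\zeta\in\C\setminus\R$ we have, in
the operator norm on $J(\O)\oplus J_0(\O)$,
\begin{equation}\label{main2}
\|(\M_\eps-\zeta I)^{-1}-\K_\eps(\M^0-\zeta I)^{-1}\|
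\le C\eps\,\frac{|\zeta|(1+|\zeta|)}{|\operatorname{Im}\zeta|^2}.
\end{equation}
In particular,
\begin{equation}\label{main2a}
\|\u_\eps-K_{\eta,\eps}\u_0\|+\|\v_\eps-K_{\mu,\eps}\v_0\|\le C\eps\|\F\|.
\end{equation}
\end{theorem}

\begin{theorem}\label{th3}
Let $\O$ be convex or of class $C^{1,1}$. Then
\begin{equation}\label{main3}
\|\u_\eps-(\1+\Y_{\eta,\eps})\u_0\|+\|\v_\eps-(\1+\Y_{\mu,\eps})\v_0\|
\le C\eps\|\F\|.
\end{equation}
\end{theorem}

Multiplication by $\eta^\eps$ and $\mu^\eps$ turns \eqref{main2a} and
\eqref{main3} into estimates for $\w_\eps$ and $\z_\eps$.

\begin{theorem}\label{th4}
Let $\O$ be any bounded domain of class $C^{1,1}$.

$1^\circ$. If $Y_\eta=0$, then $\|\u_\eps-(\1+Y_\eta^\eps)\u_0\|\le C\eps\|\F\|$.
Otherwise there exists $\F$, independent of $\eps$, such that
\[
\liminf_{\eps\to0}\eps^{-1/2}\|\u_\eps-(\1+Y_\eta^\eps)\u_0\|>0.
\]

$2^\circ$. The same alternative holds for $\v_\eps-(\1+Y_\mu^\eps)\v_0$, with the
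condition $G_\mu=0$ in place of $Y_\eta=0$.

$3^\circ$. The correction fields $\wh\u_\eps,\wh\v_\eps$ of \cite{Su3} {\rm(}see
Subsection {\rm\ref{corr})} satisfy
\[
\|(\1+Y_\eta^\eps)\wh\u_\eps\|+\|(\1+Y_\mu^\eps)\wh\v_\eps\|
\le C\bigl(\eps\|\F\|+\eps^{1/2}\|\F\|_{B_{C\eps}}\bigr).
\]
\end{theorem}

\begin{remark}
1) By $3^\circ$, Theorem \ref{th1} contains \eqref{old}. For fixed $\F$, the
bound in $3^\circ$ is $o(\sqrt\eps)$. So the lower bounds in $1^\circ$ and
$2^\circ$ hold also for the approximations of \cite{Su3}.

2) Since $\delta+\eps\ge\eps$, these lower bounds show that in \eqref{main1},
written without $\chi_\eps$, neither the exponent $1/2$ nor the order $\eps$ can
be improved.

3) An example in Subsection \ref{ex} shows that the order $\eps$ is sharp in
\eqref{main2a}, in \eqref{main3}, and in the interior estimate. It also shows
that \eqref{main3} does not extend to all Lipschitz domains.
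\end{remark}

\section{Reduction to the static problem}

\subsection{The static theorem}
For $\g\in L_2(\O;\C^3)$, define $T_\eps\g\in\nabla V$ by the condition
$a^\eps T_\eps\g-\g\in\J$. The operator $T_\eps$ is selfadjoint in $L_2$, and
$\|T_\eps\|\le C$. Put $\Pi_\eps=I-T_\eps a^\eps$. The operators $T_0$ and
$\Pi_0$ are defined in the same way with $a^0$. Checking \eqref{K}, we see that
\begin{equation}\label{alg}
K_\eps=I-T_\eps(a^\eps-a^0),\qquad T_\eps=K_\eps T_0,\qquad\Pi_\eps=K_\eps\Pi_0.
\end{equation}
The effective intensities belong to the space $X=\{\f\in\HH:\ a^0\f\in\J\}$. On
$\HH$ we use the norms
\[
\|\f\|_{(\ell)}=\ell^{-1/2}\|\f\|+\ell^{1/2}\|\rot\f\|,\qquad0<\ell\le1.
\]
If $\O$ is convex or of class $C^{1,1}$, then
\begin{equation}\label{reg}
\|\f\|_{H^1(\O)}\le C\|\f\|_{(1)},\qquad\f\in X.
\end{equation}
See \cite[Section 2]{ABDG}; a linear change of variables reduces $a^0$ to $\1$.

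\begin{theorem}\label{static}
Let $\O$ be a bounded Lipschitz domain, $\f\in X$, $\g\in\HH$, and $0<\ell\le1$.
Then $[\f]\le C\|\f\|_{(\ell)}$ and
\begin{align}
\|\rho^{1/2}(K_\eps\f-\f-\chi_\eps Y^\eps\f)\|&\le C\eps\|\f\|_{(1)},\label{s1}\\
[\Pi_\eps\g]&\le C\|\g\|_{(\ell)},\label{s2}\\
|(a^\eps K_\eps\f-a^0\f,\g)|&\le C\eps\|\f\|_{(\ell)}\|\g\|_{(\ell)}.\label{s3}
\end{align}
\end{theorem}

The proof occupies Sections 4 and 5.

\subsection{Proof of Theorem \ref{th2}}
Adding an element of $\nabla V$ changes neither the curl of a field nor its
membership in $\HH$. Hence $\K_\eps$ maps $\Dom\M^0$ into $\Dom\M_\eps$, and
$\M_\eps\K_\eps=\M^0$. It follows that
\begin{equation}\label{res}
(\M_\eps-\zeta I)^{-1}-\K_\eps(\M^0-\zeta I)^{-1}
=\zeta(\M_\eps-\zeta I)^{-1}(\K_\eps-I)(\M^0-\zeta I)^{-1}.
\end{equation}
Let $\|\F\|=\|\F'\|=1$, and put
\[
(\eta^0\u,\mu^0\v)=(\M^0-\zeta I)^{-1}\F,\qquad
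(\eta^\eps\u',\mu^\eps\v')=(\M_\eps-\bar\zeta I)^{-1}\F'.
\]
Apply \eqref{res} to $\F$ and take the inner product with $\F'$ in
$\mathfrak H_\eps$. The result is
\[
\zeta(\eta^\eps K_{\eta,\eps}\u-\eta^0\u,\u')
+\zeta(\mu^\eps K_{\mu,\eps}\v-\mu^0\v,\v').
\]
By selfadjointness, the norms of $\u,\v,\u',\v'$ are at most
$C|\operatorname{Im}\zeta|^{-1}$, and those of their curls are at most
$C|\zeta||\operatorname{Im}\zeta|^{-1}$. Now \eqref{s3} with
$\ell=(1+|\zeta|)^{-1}$ yields \eqref{main2}. \qed

\subsection{Proof of Theorem \ref{th1}}
We have $\|\u_0\|_{(1)}+\|\v_0\|_{(1)}\le C\|\F\|$ and $\rho\le C$. So the
estimates for the intensities follow from \eqref{main2a} and \eqref{s1}. Let $\f$
be $\u_0$ or $\v_0$. To pass to the displacements, note that
\[
a^\eps(\1+\chi_\eps Y^\eps)\f-(\1+\chi_\eps G^\eps)a^0\f
=(1-\chi_\eps)(a^\eps-a^0)\f
\]
and $\|\rho^{1/2}(1-\chi_\eps)\f\|\le C\eps[\f]$. If \eqref{reg} holds, then, by
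\eqref{mult},
\[
\|\rho^{1/2}Y^\eps(1-\chi_\eps)\f\|
\le C\eps^{1/2}\bigl(\|\f\|_{B_{2\eps}}+\eps\|\nabla\f\|\bigr)\le C\eps\|\F\|.
\]
Since $Ga^0=a(\1+Y)-a^0$, the cut-off can be removed in all four estimates. \qed

\section{Estimates in boundary strips}

The goal of this section is the following bound for the dual problem.

\begin{theorem}\label{dual}
For all $\g\in L_2(\O;\C^3)$ we have $[T_\eps\g]\le C\|\rho^{-1/2}\g\|$.
\end{theorem}

\subsection{The effective problem}

\begin{lemma}\label{dual0}
We have $[T_0\g]\le C\|\rho^{-1/2}\g\|$.
\end{lemma}

\begin{proof}
Let $t\ge\eps$, let $\RR$ vanish outside $B_t$, $\|\RR\|=1$, and let
$\nabla p=T_0\RR$, $p\in V$. Since $T_0$ is selfadjoint, it suffices to prove
that $\|\rho^{1/2}\nabla p\|^2\le Ct$. As $\|\nabla p\|\le C$, we may assume that
$t\le t_0$, and we need only show that
\begin{equation}\label{sq}
\|\delta^{1/2}\nabla p\|^2\le Ct.
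\end{equation}

In case (D), integration along vertical segments gives
$\|p\|^2_{\partial\O_t}\le Ct\|\nabla p\|^2$. In $\O_t$ the function $p$ is
harmonic, and $\delta\le t+\dist(\cdot,\partial\O_t)$. So \eqref{sq} follows from
Proposition \ref{harm}$(1^\circ)$ with $U=\O_t$.

In case (N), normalize $p$ by $\int_{\partial\O}p=0$. Let $h$ be harmonic in
$\O$ with conormal derivative $p|_{\partial\O}$. By Proposition
\ref{harm}$(2^\circ)$,
\[
\|p\|^2_{\partial\O}=(a^0\nabla p,\nabla h)=(\RR,\nabla h)
\le t^{1/2}N(h)\le Ct^{1/2}\|p\|_{\partial\O}.
\]
Let $p_D\in H_0^1(\O)$ solve $\div a^0\nabla p_D=\div\RR$. It satisfies
\eqref{sq} by the previous argument. The difference $p-p_D$ is harmonic and has
the same trace as $p$. So it satisfies \eqref{sq} by Proposition
\ref{harm}$(1^\circ)$.
\end{proof}

\subsection{The first order approximation}
We approximate a field and its flux separately. Suppose that $\E-\f\in\nabla V$
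and $\D-a^0\f\in\J$, and put $\RR=a^\eps\E-\D$. Then $\E-T_\eps\RR$ satisfies
both conditions \eqref{K}. Therefore,
\begin{equation}\label{id}
K_\eps\f=\E-T_\eps\RR,\qquad
a^\eps K_\eps\f=\D+\Pi_\eps^*\RR,\qquad\Pi_\eps^*=I-a^\eps T_\eps .
\end{equation}
If $\m=\chi_\eps\f\in H^1$, we may take
\begin{equation}\label{first}
\E=\f+\eps\nabla(\Phi_j^\eps m_j),\qquad\D=a^0\f+\eps\rot(\Xi_j^\eps m_j).
\end{equation}
These fields are in $L_2$ by Lemma \ref{cell}, and they are admissible because
$\m$ has compact support in $\O$. By \eqref{cells},
\begin{equation}\label{R1}
\RR=(1-\chi_\eps)(a^\eps-a^0)\f+\eps\,\bb_{jl}^\eps\,\partial_lm_j.
\end{equation}

\begin{lemma}\label{rel}
If $\f\in L_2$ and $\m=\chi_\eps\f\in H^1$, then
$[K_\eps\f]\le C([\f]+\eps^{1/2}\|\nabla\m\|)$.
\end{lemma}

\begin{proof}
By \eqref{id}--\eqref{R1},
\begin{equation}\label{half}
\|K_\eps\f-\f-Y^\eps\m\|=\|\eps\Phi_j^\eps\nabla m_j-T_\eps\RR\|
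\le C(\eps^{1/2}[\f]+\eps\|\nabla\m\|).
\end{equation}
For $t\ge\eps$, inequality \eqref{mult} gives
\[
\|Y^\eps\m\|_{B_t}\le\|Y^\eps(1-\chi_t)\m\|
\le C(\|\f\|_{B_{2t}}+\eps\|\nabla\m\|).
\]
It remains to use \eqref{br}.
\end{proof}

\subsection{Proof of Theorem \ref{dual}}
Let $\|\rho^{-1/2}\g\|=1$. We first replace $\g$ by a field whose divergence is
in $L_2$. For $\Lambda>0$, let $\psi\in V$ solve
\[
(a^\eps\nabla\psi,\nabla\omega)+\Lambda(\rho^{-2}\psi,\omega)
=(\g,\nabla\omega),\qquad\omega\in V.
\]
Put $I_1=\|\rho^{-1/2}\nabla\psi\|$ and $I_2=\|\rho^{-3/2}\psi\|$. Taking
$\omega=\rho^{-1}\psi$ and using $|\nabla\rho|\le1$, we get
\[
\|a^{-1}\|_{L_\infty}^{-1}I_1^2+\Lambda I_2^2\le\|a\|_{L_\infty}I_1I_2+I_1+I_2.
\]
Fix $\Lambda=\|a\|^2_{L_\infty}\|a^{-1}\|_{L_\infty}$. Then $I_1+I_2\le C$. So
$[\nabla\psi]\le C$, and the field $\g_1=\g-a^\eps\nabla\psi$ satisfies
\[
\|\rho^{-1/2}\g_1\|\le C,\qquad
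\|\div\g_1\|=\Lambda\|\rho^{-2}\psi\|\le C\eps^{-1/2}.
\]
Let $\f=T_0\g_1$. By \eqref{alg},
$T_\eps\g=\nabla\psi+T_\eps\g_1=\nabla\psi+K_\eps\f$. Lemma \ref{dual0} gives
$[\f]\le C$. Since $\rot\f=0$ and $\div a^0\f=\div\g_1$, it follows from
\eqref{dc} that
\[
\|\nabla(\chi_\eps\f)\|\le C(\eps^{-1}\|\f\|_{B_{2\eps}}+\|\div\g_1\|)
\le C\eps^{-1/2}.
\]
Hence $[K_\eps\f]\le C$ by Lemma \ref{rel}. \qed

\section{Proof of the static theorem}

\subsection{Decomposition of the effective field}
The next lemma is a form of the decompositions in \cite{BS,Co} with a parameter.

\begin{lemma}\label{dec}
Let $\f\in X$ and $\|\f\|_{(\ell)}=1$. Then $\f=\kk+\nabla h$, where $h$ is
harmonic in $\O$ and
\begin{equation}\label{kh}
\|\kk\|+\|\nabla h\|\le C\ell^{1/2},\qquad\|\nabla\kk\|\le C\ell^{-1/2},\qquad
[\kk]+N(h)\le C.
\end{equation}
\end{lemma}

\begin{proof}
Extend $\f$ to $\R^3$ so that $\|\f\|_{\R^3}\le C\ell^{1/2}$ and
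$\|\rot\f\|_{\R^3}\le C\ell^{-1/2}$. In case (D), extend by zero. In case (N),
use a partition of unity and, in each chart, pull back the form $\f\cdot d\x$ by
the vertical reflection in the graph of the boundary. By the Fourier transform,
$\f=\kk+\nabla h$ in $\R^3$, where $\div a^0\kk=0$, $h\in H^1_{\rm loc}(\R^3)$,
and $\|\kk\|_{\R^3}\le C\|\f\|_{\R^3}$. The bound for $\nabla\kk$ follows from
\eqref{dc}. Then \eqref{tr} gives $[\kk]+\|\kk\|_{\partial\O}\le C$. Since
$\div a^0\f=0$ in $\O$, the function $h$ is harmonic there.

In case (N), we have $\nu\cdot a^0\nabla h=-\nu\cdot a^0\kk$ on $\partial\O$. In
case (D), we have $\nabla h=-\kk\in H^1$ outside $\overline\O$. So the tangential
gradient of $h|_{\partial\O}$ is the tangential part of $-\kk$, and
$\|h\|_{H^1(\partial\O)}\le C$ after subtracting a constant. In both cases
Proposition \ref{harm}$(2^\circ)$ gives $N(h)\le C$.
\end{proof}

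In particular, $[\f]\le C\|\f\|_{(\ell)}$. If $\ell<\eps$, then \eqref{s2} and
\eqref{s3} follow from \eqref{br} and the uniform $L_2$-boundedness of $\Pi_\eps$
and $K_\eps$. So, in the rest of the proof, $\eps\le\ell\le1$ and
$\|\f\|_{(\ell)}=1$.

\subsection{The second order approximation}
Put $\m=\chi_\eps\f$ and $\s=\chi_\eps\nabla h$, so that $\m=\chi_\eps\kk+\s$.
From \eqref{kh} and Lemma \ref{high} we obtain
\begin{equation}\label{ms}
\begin{gathered}
\|\m\|+\|\s\|\le C\ell^{1/2},\qquad
\|\nabla\m\|+\|\nabla\s\|+\eps\|\nabla^2\s\|\le C\eps^{-1/2},\\
\|\rho^{1/2}\nabla\m\|+\|\rho^{1/2}\nabla\s\|+\eps\|\rho^{1/2}\nabla^2\s\|
\le C\ell^{-1/2}.
\end{gathered}
\end{equation}
For the last term we used $\|\rho^{1/2}\nabla^3h\|_{\O_\eps}\le C\eps^{-1}$,
which follows from Lemma \ref{high} by dyadic summation. Instead of
\eqref{first}, we now take $\E=\f+\nabla\omega$ and $\D=a^0\f+\rot\A$, where
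\[
\omega=\eps\Phi_j^\eps m_j+\eps^2\Phi_{jl}^\eps\,\partial_ls_j,\qquad
\A=\eps\,\Xi_j^\eps m_j+\eps\gamma_ls_l+\eps^2\,\Xi_{jl}^\eps\,\partial_ls_j.
\]
Both potentials have compact support in $\O$, and
\begin{equation}\label{A}
\|\omega\|+\|\A\|\le C\eps\ell^{1/2}.
\end{equation}

Let us compute $\RR=a^\eps\E-\D$. By \eqref{R1} and \eqref{cells}, the terms
containing first derivatives of $\s$ add up to
\[
\eps(\bb_{jl}+a\nabla\Phi_{jl}-\rot\Xi_{jl})^\eps\,\partial_ls_j
-\eps(\e_j\times\gamma_l)\,\partial_js_l
=\eps\,\cc_{jl}(\partial_ls_j-\partial_js_l).
\]
Here we used Lemma \ref{skew}. The second derivatives of $h$ cancel in this
expression. Thus,
\begin{align*}
\RR={}&(1-\chi_\eps)(a^\eps-a^0)\f+\eps\,\bb_{jl}^\eps\,\partial_l(\chi_\eps k_j)
+\eps\,\cc_{jl}(\partial_l\chi_\eps\,\partial_jh-\partial_j\chi_\eps\,\partial_lh)\\
&+\eps^2\bigl(\Phi_{jl}^\eps\,a^\eps\nabla\partial_ls_j
-(\nabla\partial_ls_j)\times\Xi_{jl}^\eps\bigr).
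\end{align*}

\begin{lemma}\label{resid}
For all $\g\in L_2(\O;\C^3)$ we have
$|(\RR,\g)|\le C\eps(\ell^{-1/2}\|\g\|+[\g])$.
\end{lemma}

\begin{proof}
Write $\RR=\RR'+\RR''$ with $\RR'=\eps\chi_\eps\bb_{jl}^\eps\partial_lk_j$. Then
$\|\RR'\|\le C\eps\ell^{-1/2}$. By \eqref{kh} and \eqref{ms},
$\|\RR''\|_{B_{2\eps}}\le C\eps^{1/2}$. Outside $B_{2\eps}$ we have
$|\RR''|\le C\eps^2|\nabla^3h|$. With $t_i=2^i\eps$, Lemma \ref{high} gives
\[
|(\RR'',\g)|\le C\eps^{1/2}\|\g\|_{B_{2\eps}}
+C\sum_{i\ge1}\eps^2t_i^{-3/2}\|\g\|_{B_{2t_i}}
\le C\eps[\g]\sum_{i\ge0}2^{-i}.\qedhere
\]
\end{proof}

\subsection{Completion of the proof of Theorem \ref{static}}
To prove \eqref{s1}, take $\ell=1$. By \eqref{id},
\[
K_\eps\f-\f-Y^\eps\m=\eps\Phi_j^\eps\nabla m_j
+\eps(\nabla\Phi_{jl})^\eps\partial_ls_j
+\eps^2\Phi_{jl}^\eps\nabla\partial_ls_j-T_\eps\RR.
\]
After multiplication by $\rho^{1/2}$, the first three terms have norms at most
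$C\eps$, by \eqref{ms}. For the second term, apply \eqref{mult} to
$\rho^{1/2}\partial_ls_j$ and note that $\eps|\nabla\rho^{1/2}|\le\rho^{1/2}$.
Next, by Lemma \ref{resid} and Theorem \ref{dual},
\[
|(T_\eps\RR,\g)|=|(\RR,T_\eps\g)|\le C\eps[T_\eps\g]\le C\eps\|\rho^{-1/2}\g\|,
\qquad\g\in L_2(\O;\C^3).
\]
Hence $\|\rho^{1/2}T_\eps\RR\|\le C\eps$, and \eqref{s1} follows.

Now let $\eps\le\ell\le1$. Lemma \ref{rel} and \eqref{ms} give $[K_\eps\f]\le C$.
If $\g\in\HH$, then $\Pi_0\g\in X$ and $\|\Pi_0\g\|_{(\ell)}\le C\|\g\|_{(\ell)}$.
Since $\Pi_\eps=K_\eps\Pi_0$, this proves \eqref{s2}. Finally, by \eqref{id},
\[
(a^\eps K_\eps\f-a^0\f,\g)=(\A,\rot\g)+(\RR,\Pi_\eps\g).
\]
So \eqref{s3} follows from \eqref{A}, Lemma \ref{resid}, and \eqref{s2}. \qed

\begin{remark}
The estimates for $\E$, $\RR$, and $K_\eps\f$ used only \eqref{kh}, so they also
apply to scalar problems. Let
$\div a^\eps\nabla p_\eps=\div a^0\nabla p_0\in L_2(\O)$, with common Dirichlet
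data in $H^1(\partial\O)$, or with common conormal data in $L_2(\partial\O)$ and
equal means. Suppose that the norms of the data are at most $1$. Then
$\f=\nabla p_0$ satisfies \eqref{kh} with $\ell=1$, where $\kk$ is the gradient
of the volume potential, and $K_\eps\f=\nabla p_\eps$. If
$-\div a^0\nabla p'=p_\eps-p_0$ with zero boundary data, then
\[
\|p_\eps-p_0\|^2=(\nabla\omega-T_\eps\RR,a^0\nabla p')
=(\omega,p_\eps-p_0)-(\RR,K_\eps\nabla p')\le C\eps\|p_\eps-p_0\|.
\]
Thus, for a single equation in three dimensions, the logarithm in the
$L_2(\O)$-estimates of \cite[Theorems 1.1 and 1.2]{KLS1} can be dropped.
\end{remark}

\section{The Dirichlet and Neumann correctors}

Theorem \ref{th3} follows from \eqref{main2a}, \eqref{reg}, and the next
statement.

\begin{proposition}\label{comm}
In a bounded Lipschitz domain,
$\|K_\eps\f-(\1+\Y_\eps)\f\|\le C\eps\|\f\|_{H^1(\O)}$ for all
$\f\in H^1(\O;\C^3)$.
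\end{proposition}

\subsection{Reduction to two inequalities}
By extension, density, and the Fatou lemma, we may assume that
$\f\in C_0^\infty(\R^3;\C^3)$. Put $\sigma_j=a^\eps K_\eps\e_j-a^0\e_j\in\J$.
Then $(a^\eps-a^0)\f=f_j\sigma_j-a^\eps f_j\nabla\phi_j$, and \eqref{alg} gives
\[
(\1+\Y_\eps)\f-K_\eps\f=\Pi_\eps(f_j\nabla\phi_j)+T_\eps(f_j\sigma_j).
\]
The operators $\Pi_\eps^*$ and $T_\eps^*=T_\eps$ are uniformly bounded, with
ranges in $\J$ and $\nabla V$. So it suffices to prove that
\begin{equation}\label{tri}
|(f\nabla\phi_j,\z)|\le C\eps\|\nabla f\|_{\R^3}\|\z\|,\qquad
|(f\sigma_j,\nabla\psi)|\le C\eps\|\nabla f\|_{\R^3}\|\nabla\psi\|
\end{equation}
for scalar $f\in C_0^\infty(\R^3)$, $\z\in\J$, and $\psi\in V$. Since
$f\phi_j\in V$, we have
\begin{equation}\label{parts}
(f\nabla\phi_j,\z)=-(\phi_j\nabla f,\z).
\end{equation}

\subsection{The case (D)}
We argue as in \cite[Section 2]{KLS2}. The function
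$\beta=\phi_j-\eps\Phi_j^\eps$ solves $\div a^\eps\nabla\beta=0$. By the maximum
principle, $|\beta|+|\phi_j|\le C\eps$. With \eqref{parts}, this gives the first
inequality in \eqref{tri}. Next,
$\sigma_j=\eps\rot(\Xi_j^\eps)+a^\eps\nabla\beta$. So, for
$\psi\in C_0^\infty(\O)$,
\[
(f\sigma_j,\nabla\psi)=-\eps(\nabla f\times\Xi_j^\eps,\nabla\psi)
-(\nabla f\cdot a^\eps\nabla\beta,\psi).
\]
By the Caccioppoli inequality,
$\|\psi\nabla\beta\|\le C\|\beta\nabla\psi\|\le C\eps\|\nabla\psi\|$. This gives
the second inequality.

\subsection{The case (N): local bounds for the boundary layer}
Apply \eqref{id}--\eqref{R1} to $\f=\e_j$. We obtain
\begin{equation}\label{bl}
\phi_j=\eps\chi_\eps\Phi_j^\eps-\beta,\qquad
\sigma_j=\eps\rot(\chi_\eps\Xi_j^\eps)+\sigma,
\end{equation}
where $\nabla\beta=T_\eps\RR$ and
$\sigma=\Pi_\eps^*\RR=\RR-a^\eps\nabla\beta\in J_0(\O)$. Here $\RR$ is real,
$|\RR|\le C$, and $\RR=0$ outside $B_{2\eps}$.

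\begin{lemma}\label{bmo}
Let $\beta$ and $\sigma$ be defined in this way from any $\RR$ with these three
properties. For every ball $Q$ of radius $r$ with center in $\O$,
\[
\inf_{\lambda\in\R}\|\beta-\lambda\|_{Q\cap\O}\le C\eps r^{3/2},\qquad
|(\sigma,\g)|\le C\eps r^{3/2}\|\nabla\g\|_Q,\quad\g\in H^1_0(Q;\C^3).
\]
\end{lemma}

\begin{proof}
\emph{Step 1.} Suppose that $\RR$ is supported in $4Q$. Then
$\|\RR\|\le C\eps^{1/2}r$. Theorem \ref{dual} and duality give
$\|\rho^{1/2}\nabla\beta\|\le C\eps^{1/2}\|\RR\|\le C\eps r$. In a bounded
Lipschitz domain $U$ one has \cite{BoSt}
\[
\inf_\lambda\|\beta-\lambda\|_U\le C_U\|\dist(\cdot,\partial U)\nabla\beta\|_U.
\]
This inequality is invariant under dilations and stable under bi-Lipschitz maps.
We use it with $Q\cap\O\subset U\subset\O$. For small $r$, the set $U$ is $Q$
itself or a uniformly bi-Lipschitz image of a cube of side $Cr$. For other $r$,
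we take $U=\O$. Then
$\dist(\cdot,\partial U)\le\min\{\delta,Cr\}\le Cr^{1/2}\rho^{1/2}$, and the
first bound follows.

Put $\ell=\min\{r,1\}$. By the Friedrichs and Sobolev inequalities,
$\|\g\|\le C\ell\|\nabla\g\|_Q$. So \eqref{s2} gives
\[
|(\sigma,\g)|=|(\RR,\Pi_\eps\g)|\le C\eps^{1/2}\|\RR\|\,\|\g\|_{(\ell)}
\le C\eps r^{3/2}\|\nabla\g\|_Q.
\]

\emph{Step 2.} In general, let $\RR_0$ be the part of $\RR$ in $4Q$, and let
$\RR_i$, $i\ge1$, be its part in $2^{i+2}Q\setminus2^{i+1}Q$. Define
$\beta_i,\sigma_i$ accordingly. The term $i=0$ is covered by Step 1. For $i\ge1$,
we may assume that $2^{i+1}r\le\operatorname{diam}\O$, since otherwise $\RR_i=0$.
In $2^{i+1}Q\cap\O$, the function $\beta_i$ solves $\div a^\eps\nabla\beta_i=0$
with zero conormal derivative on $\partial\O$. The De Giorgi--Nash estimate holds
up to this boundary, by flattening and even reflection. Combining it with Step 1
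for the ball $2^{i+1}Q$, we get, with some $\alpha>0$,
\[
\operatorname*{osc}_{2Q\cap\O}\beta_i
\le C2^{-i\alpha}(2^ir)^{-3/2}\inf_\lambda\|\beta_i-\lambda\|_{2^{i+1}Q\cap\O}
\le C2^{-i\alpha}\eps.
\]
In $Q\cap\O$ we have $\sigma_i=-a^\eps\nabla\beta_i$. So the Caccioppoli
inequality gives $\|\sigma_i\|_{Q\cap\O}\le C2^{-i\alpha}\eps r^{1/2}$. Since
$\|\g\|_Q\le Cr\|\nabla\g\|_Q$, summation over $i$ proves both bounds.
\end{proof}

\subsection{The case (N): completion of the proof of Proposition \ref{comm}}
The div-curl lemma \cite{CLMS} and the duality between the Hardy space and $BMO$
give
\begin{equation}\label{clms}
\Bigl|\int_{\R^3}b\,\z\cdot\nabla f\,d\x\Bigr|
\le C\|b\|_{BMO}\|\z\|_{\R^3}\|\nabla f\|_{\R^3}
\end{equation}
for $f\in C_0^\infty(\R^3)$ and divergence free $\z\in L_2(\R^3;\C^3)$. By Lemma
\ref{bmo}, the $BMO(\O)$-seminorm of $\beta$ is at most $C\eps$. By \eqref{bl},
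the same is true of $\phi_j$. In a Lipschitz domain, $BMO$-functions extend to
$\R^3$ with a comparable seminorm \cite{Jo}. Extending $\z\in J_0(\O)$ by zero,
we deduce the first inequality in \eqref{tri} from \eqref{parts} and
\eqref{clms}.

Extend $\sigma$ by zero and put $\A=\rot(-\Delta)^{-1}\sigma$, so that
$\rot\A=\sigma$ in $\R^3$. We claim that $\|\A\|_{BMO}\le C\eps$. The second
bound of Lemma \ref{bmo} holds for all balls in $\R^3$, since a ball meeting $\O$
lies in a ball of twice the radius centered in $\O$. Let $Q=Q(\x_0,r)$, and let
$\mathbf t$ be a field supported in $Q$, with zero mean and $\|\mathbf t\|_Q=1$.
The field $\g=\rot(-\Delta)^{-1}\mathbf t$ satisfies
$\|\nabla\g\|_{\R^3}+r^{-1}\|\g\|_{4Q}\le C$ and
\[
|\g(\x)|+|\x-\x_0||\nabla\g(\x)|\le Cr^{5/2}|\x-\x_0|^{-3},\qquad\x\notin2Q.
\]
A dyadic partition of unity gives $\g=\sum_{i\ge0}\g_i$ with
$\g_i\in H^1_0(2^{i+2}Q)$ and $\|\nabla\g_i\|_{\R^3}\le C2^{-5i/2}$. Hence
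\[
|(\A,\mathbf t)_{L_2(Q)}|=|(\sigma,\g)|
\le C\eps\sum_{i\ge0}(2^ir)^{3/2}2^{-5i/2}\le C\eps r^{3/2},
\]
which proves the claim.

By \eqref{bl}, the zero extension of $\sigma_j$ is the curl of
$\A'=\A+\eps\chi_\eps\Xi_j^\eps$, and $\|\A'\|_{BMO}\le C\eps$. Subtract a
constant from $\psi$ and extend it so that
$\|\nabla\psi\|_{\R^3}\le C\|\nabla\psi\|$. Then
\[
(f\sigma_j,\nabla\psi)=\int_{\R^3}\A'\cdot(\nabla f\times\nabla\bar\psi)\,d\x
=\int_{\R^3}A'_i\,(\nabla\bar\psi\times\e_i)\cdot\nabla f\,d\x.
\]
The fields $\nabla\bar\psi\times\e_i$ are divergence free. So \eqref{clms} gives
the second inequality in \eqref{tri}. \qed

\section{Sharpness of the results}

\subsection{Proof of Theorem \ref{th4}, parts $1^\circ$ and $2^\circ$}
If $Y=0$ in case (D), or $G=0$ in case (N), then $(\1+Y^\eps)\e_j$ satisfies
\eqref{K} with $\f=\e_j$. So $\Y_\eps=Y^\eps$, and Theorem \ref{th3} applies.
From now on, $Y\ne0$ in case (D) and $G\ne0$ in case (N).

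\emph{Step 1: choice of a direction.} Let $\n$ be a unit vector. We introduce a
vector $\xi$, a periodic field $\mathbf P$, and an operator $\mathcal D$ with
symbol $\mathcal D(\n)$ as follows:
\[
\begin{array}{lllll}
{\rm(D)}&\xi=\n,&\mathbf P=Y\xi,&\mathcal D=\rot,
&\mathcal D(\n)\mathbf P=\n\times\mathbf P;\\
{\rm(N)}&\n\cdot a^0\xi=0,&\mathbf P=Ga^0\xi,&\mathcal D=\div,
&\mathcal D(\n)\mathbf P=\n\cdot\mathbf P.
\end{array}
\]
Then $\mathcal D\mathbf P=0$. The set $\n\cdot\Gamma$ is dense in $\R$ for all
but countably many $\n$. We claim that, for one such $\n$ and some $\xi$, the
function $\mathcal D(\n)\mathbf P$ is not zero. Otherwise, for almost every $\y$,
a dense set of unit vectors consists of eigenvectors of $Y(\y)$, respectively of
$G(\y)^T$. So this matrix has the form $\lambda(\y)\1$. Its columns are curl
free, respectively divergence free, whence $\nabla\lambda=0$. Its mean is zero,
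so $\lambda=0$, a contradiction. Fix such $\n$ and $\xi$, and a point
$\x_0\in\partial\O$ where $\x\cdot\n$ is maximal. Then $\nu(\x_0)=\n$.

\emph{Step 2: choice of the data.} There exists $\f\in X\cap C(\overline\O)$ with
$\f(\x_0)=\xi$. Indeed, $\nu$ is Lipschitz. In case (D), put $\g=\varphi\nu$ on
$\partial\O$, where $\varphi$ is Lipschitz, $\varphi(\x_0)=1$, and
$\int_{\partial\O}\varphi\,\nu\cdot a^0\nu=0$. In case (N), put
$a^0\g=a^0\xi-(\nu\cdot a^0\xi)\nu$. Extend $\g$ to a Lipschitz field in $\O$.
The bounded function $\div a^0\g$ has zero mean. By Bogovskii's theorem
\cite{Bog}, it is the divergence of a field
$\g_1\in W^{1,4}_0(\O;\R^3)\subset C(\overline\O)$. Take
$\f=\g-(a^0)^{-1}\g_1$.

Let $\F=(\M^0-iI)(\eta^0\f,0)$ in case (D), and $\F=(\M^0-iI)(0,\mu^0\f)$ in case
(N). Then $\u_0=\f$, respectively $\v_0=\f$. In view of \eqref{main2a}, it
suffices to bound $\dd_\eps=K_\eps\f-(\1+Y^\eps)\f$ from below.

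\emph{Step 3: rescaling.} We claim that, for some integer $L$,
\begin{equation}\label{low}
\|\dd_\eps\|^2_{Q(\x,L\eps)\cap\O}\ge\eps^3/L\qquad
\text{if }\ \x\in\partial\O,\ \ |\x-\x_0|<1/L,\ \ \eps<1/L.
\end{equation}
Let $\mathbf U_\eps$ be the extension by zero of the field
\[
K_\eps\f-\f=Y^\eps\f+\dd_\eps\ \text{ in case (D)},\qquad
a^\eps K_\eps\f-a^0\f=G^\eps a^0\f+a^\eps\dd_\eps\ \text{ in case (N)}.
\]
By \eqref{K}, $\mathcal D\mathbf U_\eps=0$ in $\R^3$. Suppose that, for each $L$,
\eqref{low} fails at some $\x_L,\eps_L$. Along a subsequence,
$\x_L/\eps_L\to\y_0$ modulo $\Gamma$. The boundary is of class $C^1$ and $\f$ is
continuous. Therefore,
\[
\mathbf U_{\eps_L}(\x_L+\eps_L\y)\to1_{\{\y\cdot\n<0\}}\mathbf P(\y+\y_0)
\quad\text{in }L_{2,\rm loc}(\R^3).
\]
Thus $\mathcal D(1_{\{\y\cdot\n<t\}}\mathbf P)=0$ for $t=\y_0\cdot\n$. By
periodicity this holds for a dense set of $t$, and by continuity for all $t$.
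Integrating against $-\varphi'(t)$, with $\varphi\in C_0^\infty(\R)$, we get
\[
0=\mathcal D\bigl(\varphi(\y\cdot\n)\mathbf P\bigr)
=\varphi'(\y\cdot\n)\,\mathcal D(\n)\mathbf P.
\]
This contradicts Step 1 and proves \eqref{low}. For small $\eps$, one can find
$c\eps^{-2}$ disjoint balls as in \eqref{low}, with $c>0$ independent of $\eps$.
Hence $\|\dd_\eps\|^2\ge c\eps/L$. \qed

\subsection{The correction fields. Proof of Theorem \ref{th4}, part $3^\circ$}
\label{corr}
Let $(S_\eps u)(\x)=|\Omega|^{-1}\int_\Omega u(\x-\eps\y)\,d\y$, where functions
on $\O$ are extended by zero. By the Cauchy inequality,
$\|Y^\eps S_\eps\|\le C$ in $L_2(\R^3)$. Let $(\q_\eps,\r_\eps)$ be the
projection of $(S_\eps(Y_\eta^\eps)^*\q,\ S_\eps(Y_\mu^\eps)^*\r)|_\O$ onto
$\mathfrak H_0$, orthogonal with the weights $(\eta^0)^{-1}$, $(\mu^0)^{-1}$. The
correction fields of \cite{Su3} are defined by
\[
(\eta^0\wh\u_\eps,\mu^0\wh\v_\eps)=(\M^0-iI)^{-1}(\q_\eps,\r_\eps).
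\]
By \eqref{reg}, their $H^1$-norms are at most $C\|\F\|$.

Let $\g\in X$ in case (D). Then $(\q_\eps,\g)=(\q,Y^\eps S_\eps\g)$. Put
$t=\eps\operatorname{diam}\Omega$ and $\m=S_\eps(\chi_t\g)$. The field $\m$ has
compact support in $\O$, so $\q\perp\nabla(\Phi_j^\eps m_j)$. Hence
\[
(\q_\eps,\g)=-\eps\bigl(\q,\Phi_j^\eps S_\eps(\chi_t\nabla g_j)\bigr)
-\eps\bigl(\q,\Phi_j^\eps S_\eps(g_j\nabla\chi_t)\bigr)
+\bigl(\q,Y^\eps S_\eps((1-\chi_t)\g)\bigr).
\]
The last two integrals are taken over $B_{3t}$. By \eqref{tr} and \eqref{reg},
\[
|(\q_\eps,\g)|\le C\bigl(\eps\|\q\|+\eps^{1/2}\|\q\|_{B_{3t}}\bigr)\|\g\|_{(1)}.
\]
The same holds for $\r_\eps$ in case (N). The inner product of
$(\eta^0\wh\u_\eps,\mu^0\wh\v_\eps)$ and $\F'$ in $\mathfrak H_0$ equals
$(\q_\eps,\u')+(\r_\eps,\v')$, where $(\eta^0\u',\mu^0\v')=(\M^0+iI)^{-1}\F'$.
This gives the required bound for $\|\wh\u_\eps\|+\|\wh\v_\eps\|$. The terms with
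$Y^\eps$ are then estimated by \eqref{mult}. \qed

\subsection{A layered medium}\label{ex}
Let $\Gamma=(2\pi\mathbb Z)^3$, $b=\frac12\cos x_1$, $\mu=\1$, and
$\eta=\operatorname{diag}((1+b)^{-1},1+b,1)$. Then
\[
\eta^0=\1,\qquad Y_\eta=\operatorname{diag}(b,0,0),\qquad
G_\eta=\operatorname{diag}(0,b,0).
\]
For $\varphi\in C_0^\infty(\O)$, put $\g_l=\varphi\cos(x_1/\eps)\e_l$. Note that
$\limsup_{\eps\to0}\eps\|\rot\g_l\|\le\|\varphi\|$.

\emph{The order $\eps$ is sharp.} In Theorems \ref{th1}--\ref{th3}, the
approximation of $\v_\eps$ is now $\v_0$. Since
$\rot(\v_\eps-\v_0)=\w_\eps-\w_0$, Theorem \ref{th1} gives
\[
(\v_\eps-\v_0,\rot\g_2)=(\w_\eps-\w_0,\g_2)\to\tfrac14(\w_0\cdot\e_2,\varphi).
\]
Thus $\liminf_{\eps\to0}\eps^{-1}\|\v_\eps-\v_0\|_U>0$ for every open
$U\subset\O$ in which $\w_0\cdot\e_2\not\equiv0$.

\emph{Theorem \ref{th3} fails at a reentrant edge.} Let
$\f=\u_0\in X\subset H^1_{\rm loc}$. By \eqref{half},
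$\|\Y_{\eta,\eps}-\chi_\eps Y_\eta^\eps\|\to0$. Therefore,
\[
(K_\eps\f-(\1+\Y_{\eta,\eps})\f,\rot\g_3)=-(\nabla f_j\times\nabla\phi_j,\g_3)
\to\tfrac14(\partial_2f_1,\varphi).
\]
So \eqref{main3}, together with \eqref{main2a}, would imply that
$\partial_2f_1\in L_2(\O)$ for every $\f\in X$. Suppose that, near the origin,
$\O$ coincides with the wedge $0<\vartheta<3\pi/2$, in cylindrical coordinates
$(r,\vartheta,x_3)$. Put $p=\varphi_0\,r^{2/3}\sin(2\vartheta/3)$. Here
$\varphi_0$ is smooth, supported near the origin, odd in $x_3$, and equal to $1$
near some point of the edge. Then $p\in H_0^1(\O)$, and $\Delta p\in L_2(\O)$ has
zero mean. Hence $\Delta p=\div\g$ for some $\g\in H_0^1(\O;\R^3)$. The field
$\f=\nabla p-\g$ belongs to $X$, but $\partial_2f_1\notin L_2(\O)$, because
$\partial_1\partial_2p$ has a singularity of order $r^{-4/3}$.

\begin{thebibliography}{ZhPas}

\bibitem[ABDG]{ABDG} C.~Amrouche, C.~Bernardi, M.~Dauge, V.~Girault,
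\emph{Vector potentials in three-dimensional non-smooth domains},
Math. Methods Appl. Sci. \textbf{21} (1998), 823--864.

\bibitem[AL]{AL} M.~Avellaneda, F.~Lin,
\emph{Compactness methods in the theory of homogenization},
Comm. Pure Appl. Math. \textbf{40} (1987), 803--847.

\bibitem[BS]{BS} M.~Sh.~Birman, M.~Z.~Solomyak,
\emph{$L_2$-theory of the Maxwell operator in arbitrary domains},
Russian Math. Surveys \textbf{42} (1987), no.~6, 75--96.

\bibitem[BSu1]{BSu1} M.~Sh.~Birman, T.~A.~Suslina,
\emph{Second order periodic differential operators. Threshold properties and
homogenization}, Algebra i Analiz \textbf{15} (2003), no.~5, 1--108.

\bibitem[BSu2]{BSu2} M.~Sh.~Birman, T.~A.~Suslina,
\emph{Homogenization with corrector term for periodic elliptic differential
operators}, Algebra i Analiz \textbf{17} (2005), no.~6, 1--104.

\bibitem[BoSt]{BoSt} H.~P.~Boas, E.~J.~Straube,
\emph{Integral inequalities of Hardy and Poincar\'e type},
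Proc. Amer. Math. Soc. \textbf{103} (1988), 172--176.

\bibitem[Bog]{Bog} M.~E.~Bogovskii,
\emph{Solution of the first boundary value problem for the equation of
continuity of an incompressible medium},
Dokl. Akad. Nauk SSSR \textbf{248} (1979), 1037--1040.

\bibitem[CH]{CH} V.~T.~Chu, V.~H.~Hoang,
\emph{Homogenization error for two scale Maxwell equations}, arXiv:1512.02788.

\bibitem[CLMS]{CLMS} R.~Coifman, P.-L.~Lions, Y.~Meyer, S.~Semmes,
\emph{Compensated compactness and Hardy spaces},
J. Math. Pures Appl. \textbf{72} (1993), 247--286.

\bibitem[Co]{Co} M.~Costabel,
\emph{A remark on the regularity of solutions of Maxwell's equations on
Lipschitz domains}, Math. Methods Appl. Sci. \textbf{12} (1990), 365--368.

\bibitem[D]{D} B.~E.~J.~Dahlberg,
\emph{Weighted norm inequalities for the Lusin area integral and the
nontangential maximal functions for functions harmonic in a Lipschitz domain},
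Studia Math. \textbf{67} (1980), 297--314.

\bibitem[GT]{GT} D.~Gilbarg, N.~S.~Trudinger,
\emph{Elliptic partial differential equations of second order},
2nd ed., Springer, 1983.

\bibitem[JK]{JK} D.~Jerison, C.~E.~Kenig,
\emph{The Neumann problem on Lipschitz domains},
Bull. Amer. Math. Soc. \textbf{4} (1981), 203--207.

\bibitem[Jo]{Jo} P.~W.~Jones, \emph{Extension theorems for BMO},
Indiana Univ. Math. J. \textbf{29} (1980), 41--66.

\bibitem[KLS1]{KLS1} C.~E.~Kenig, F.~Lin, Z.~Shen,
\emph{Convergence rates in $L^2$ for elliptic homogenization problems},
Arch. Ration. Mech. Anal. \textbf{203} (2012), 1009--1036; arXiv:1103.0023.

\bibitem[KLS2]{KLS2} C.~E.~Kenig, F.~Lin, Z.~Shen,
\emph{Estimates of eigenvalues and eigenfunctions in periodic homogenization},
J. Eur. Math. Soc. \textbf{15} (2013), 1901--1925; arXiv:1209.5458.

\bibitem[KLS3]{KLS3} C.~E.~Kenig, F.~Lin, Z.~Shen,
\emph{Periodic homogenization of Green and Neumann functions},
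Comm. Pure Appl. Math. \textbf{67} (2014), 1219--1262; arXiv:1201.1440.

\bibitem[Sh]{Sh} Z.~Shen, \emph{Boundary estimates in elliptic homogenization},
Anal. PDE \textbf{10} (2017), 653--694; arXiv:1505.00694.

\bibitem[ShSo]{ShSo} Z.~Shen, L.~Song,
\emph{On $L^p$ estimates in homogenization of elliptic equations of Maxwell's
type}, Adv. Math. \textbf{252} (2014), 7--21; arXiv:1210.7340.

\bibitem[Su1]{Su1} T.~A.~Suslina,
\emph{Homogenization with corrector for a stationary periodic Maxwell system},
Algebra i Analiz \textbf{19} (2007), no.~3, 183--235.

\bibitem[Su2]{Su2} T.~A.~Suslina,
\emph{Homogenization of a stationary periodic Maxwell system in a bounded domain
in the case of constant magnetic permeability}, arXiv:1810.11328.

\bibitem[Su3]{Su3} T.~A.~Suslina,
\emph{Homogenization of the stationary Maxwell system with periodic coefficients
in a bounded domain}, Arch. Ration. Mech. Anal. \textbf{234} (2019), 453--507;
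arXiv:1810.12294.

\bibitem[V]{V} G.~Verchota,
\emph{Layer potentials and regularity for the Dirichlet problem for Laplace's
equation in Lipschitz domains}, J. Funct. Anal. \textbf{59} (1984), 572--611.

\bibitem[Xu]{Xu} Q.~Xu,
\emph{Convergence rates for general elliptic homogenization problems in
Lipschitz domains}, arXiv:1512.04632.

\bibitem[ZhKO]{ZhKO} V.~V.~Zhikov, S.~M.~Kozlov, O.~A.~Oleinik,
\emph{Homogenization of differential operators and integral functionals},
Springer, 1994.

\bibitem[ZhPas]{ZhPas} V.~V.~Zhikov, S.~E.~Pastukhova,
\emph{On operator estimates for some problems in homogenization theory},
Russ. J. Math. Phys. \textbf{12} (2005), 515--524.

\end{thebibliography}
\end{document}
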